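# Tight Bounds for Egalitarian Heterogeneous Two-Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the facility location game of Anastasiadis and Deligkas, each agent on a segment likes, dislikes, or is indifferent to each facility, and the goal is to maximize the minimum utility. We determine the best approximation ratios of strategyproof mechanisms for two facilities with private locations and preferences. For randomized mechanisms the answer is exactly $2/3$; the previous bounds were $0.538$ and $0.851$. For deterministic mechanisms it is exactly $(9-\sqrt{41})/8\approx0.3246$. This improves the bounds $0.292$ and $0.851$, and shows that a previously claimed ratio of $0.366$ is unattainable. For $k$ facilities, the best randomized ratio is $\frac12+\Theta(1/k)$. We also strengthen the impossibility results for public locations.

## 1. Introduction

### 1.1 Model

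We use the model of Anastasiadis and Deligkas [1], with the segment scaled to $[0,1]$. There are $k\ge2$ facilities and a set $N=\{1,\dots,n\}$ of agents. Agent $i$ has a *type* $s_i=(x_i,t_i)\in[0,1]\times\{-1,0,1\}^k$. Her utility for a placement $y\in[0,1]^k$ is $u_i(y)=\sum_j u_{ij}(y_j)$, where

$$
u_{ij}(y_j)=\begin{cases}
|x_i-y_j| & \text{if } t_{ij}=-1 \quad\text{(she dislikes } j),\\
1 & \text{if } t_{ij}=0\quad\text{(she is indifferent)},\\
1-|x_i-y_j| & \text{if } t_{ij}=1\quad\text{(she likes } j).
\end{cases}
$$

Each $u_{ij}$ is 1-Lipschitz and takes values in $[0,1]$. For a profile $s$, let $\mathrm{OPT}(s)=\max_{y\in[0,1]^k}\min_i u_i(y)$.

A mechanism $M$ maps reported profiles to possibly random placements. We write $M_j(s)$ for the position of facility $j$. The mechanism is *strategyproof* if no agent can increase her expected utility by misreporting, whatever the others report. Both $x_i$ and $t_i$ can be misreported, except in the variant with *public locations*, where only $t_i$ can.

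The mechanism is *$\alpha$-approximate* if, for every profile $s$,

$$
\min_i\ \mathbb E\,[u_i(M(s))]\ \ge\ \alpha\cdot \mathrm{OPT}(s).
$$

This is the criterion used for randomized mechanisms in the proofs of [1]. It is an *ex-ante* criterion in the terminology of [4]. Our impossibility results assume neither anonymity nor any limit on communication.

### 1.2 Previous results

For $k=2$, the following results are stated in [1].

- No strategyproof mechanism, deterministic or randomized, has ratio $0.851$ or more (Theorems 3 and 4). The proofs use two agents with public locations.
- The randomized mechanism $\mathtt{Random}^+$ has ratio $0.538$ (Theorem 11). For general $k$, the best ratio given is $1/2$.
- The deterministic mechanism $\mathtt{Fixed}$ has ratio $1-1/\sqrt2\approx0.292$ (Theorem 5).
- The deterministic mechanism $\mathtt{Fixed}^+$ is claimed to be strategyproof with ratio about $0.366$ (Lemma 3 and Theorem 7). This claim is incorrect, and Section 5 gives two-agent counterexamples.

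To my knowledge, these bounds have not been improved. Later work on heterogeneous facilities, such as [7, 10], treats different models.

### 1.3 New results

Let $\alpha^*=(9-\sqrt{41})/8\approx0.3246$. It is the smaller root of $8\alpha^2-18\alpha+5=0$, so

$$
\frac{8\alpha^*}{5}+\frac{\alpha^*}{1-\alpha^*}=1. \tag{1}
$$

**Theorem 1 (randomized mechanisms).**

(a) For all $k\ge2$ and all $n$, there is a strategyproof $\frac{k}{2k-1}$-approximate mechanism.

(b) Let $k=2$, $n\ge256$ and $\varepsilon=n^{-1/4}$. Every strategyproof $\alpha$-approximate mechanism has $\alpha\le\frac{2+\varepsilon}{3-2\varepsilon}$.

Thus, for two facilities, the best ratio achievable for all $n$ is exactly $2/3$.

**Theorem 2 (deterministic mechanisms).** Let $k=2$.

(a) For all $n$, there is a deterministic strategyproof $\alpha^*$-approximate mechanism.

(b) For every $n\ge5$, no deterministic strategyproof mechanism has a larger ratio.

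**Theorem 3 (public locations).** Let $M$ be $\alpha$-approximate and strategyproof with public locations.

(a) For all $k\ge2$, we have $\alpha\le\frac{k+1}{2k}\bigl(1+\sqrt{k/n}\bigr)$.

(b) If $k=2$, $n$ is even and $M$ is deterministic, then $\alpha\le\frac49\bigl(1+8/\sqrt n\bigr)$.

A mechanism that is strategyproof with private locations is also strategyproof with public locations. The best ratio achievable for all $n$ therefore satisfies the following bounds.

| Setting | Previously [1] | This paper |
|---|---|---|
| $k=2$, randomized | $[0.538,\ 0.851]$ | exactly $2/3$ |
| $k=2$, deterministic | $[0.292,\ 0.851]$ | exactly $\alpha^*$ |
| $k=2$, randomized, public locations | $[0.538,\ 0.851]$ | $[2/3,\ 3/4]$ |
| $k=2$, deterministic, public locations | $[0.292,\ 0.851]$ | $[\alpha^*,\ 4/9]$ |
| $k\ge3$, randomized, either variant | at least $1/2$ | $[\frac12+\frac1{4k-2},\ \frac12+\frac1{2k}]$ |

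Our mechanisms need one bit per facility from each agent. For $k=2$ this is two bits, compared with five for $\mathtt{Random}^+$. This answers two questions of [1] about $\mathtt{Random}^+$: whether it can be beaten with constant communication, and whether such a mechanism exists for $k\ge3$.

## 2. The mechanisms

A *veto mechanism* treats each facility $j$ separately. It has a *default* position or lottery and a *proposed* position, both chosen independently of the reports. An agent *vetoes* if her reported $u_{ij}$ is strictly larger, in expectation, at the default than at the proposal. The proposal is used if nobody vetoes, and the default is used otherwise.

Every veto mechanism is strategyproof. For a given proposal, an agent's report affects facility $j$ only if nobody else vetoes. In that case, truthful reporting gives her the better of the two options. Utilities are additive, so truthful reporting is optimal overall. Moreover, every truthful agent gets at least her default utility from each facility.

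Our defaults are modelled on $\mathtt{Random}$ and $\mathtt{Fixed}$ from [1].

### 2.1 Proof of Theorem 1(a)

**Mechanism.** For each facility $j$:

1. Draw a proposal $Q_j$. It equals $0$ with probability $1/6$, equals $1$ with probability $1/6$, and is uniform on $[0,1]$ with probability $2/3$.
2. If $u_{ij}(Q_j)\ge1/2$ for every agent $i$, place the facility at $Q_j$.
3. Otherwise, place it at $0$ or $1$ according to a fresh fair coin.

The coin gives expected utility exactly $1/2$ to any agent who likes or dislikes the facility. So this is a veto mechanism. It is strategyproof and gives every agent at least $k/2$. This proves the ratio when $\mathrm{OPT}\le k-\frac12$.

Now let $\mathrm{OPT}=k-\frac12+\eta$ with $0<\eta\le\frac12$, and let $y^*$ be optimal. No facility contributes more than $1$ to a utility, so $u_{ij}(y^*_j)\ge\frac12+\eta$ for all $i$ and $j$. By the Lipschitz property, every proposal within distance $\eta$ of $y_j^*$ is accepted.

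Fix an agent $i$ and put $\gamma_j=u_{ij}(y_j^*)-\frac12$. Then

$$
\eta\le\gamma_j\le\tfrac12,\qquad \sum_j\gamma_j\ge\tfrac{k-1}{2}+\eta. \tag{2}
$$

Write her expected utility from facility $j$ as $\frac12+G_j$. Conditional on any proposal, she gets at least $\frac12$ in expectation. Hence

$$
G_j\ \ge\ \mathbb E\Bigl[\bigl(\gamma_j-|Q_j-y_j^*|\bigr)\,\mathbf 1\{|Q_j-y_j^*|\le\eta\}\Bigr].
$$

Split the distribution of $Q_j$ into two parts. The right part consists of the density on $[y_j^*,1]$ and the atom at $1$. The left part consists of the density on $[0,y_j^*]$ and the atom at $0$. We claim that each part contributes at least $\frac23\int_0^\eta(\gamma_j-r)\,dr$ to the expectation.

By symmetry it suffices to consider the right part. Put $b=1-y_j^*$. If $b\ge\eta$, the density alone gives the claim. If $b<\eta$, the density contributes $\frac23\int_0^b(\gamma_j-r)\,dr$, and the atom contributes

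$$
\frac{\gamma_j-b}{6}\ \ge\ \frac{(\gamma_j-b)^2}{3}
=\frac23\int_b^{\gamma_j}(\gamma_j-r)\,dr
\ \ge\ \frac23\int_b^{\eta}(\gamma_j-r)\,dr .
$$

Here we used $0\le\gamma_j-b\le\frac12$ and $\eta\le\gamma_j$. This proves the claim.

It follows that $G_j\ge\frac23(2\eta\gamma_j-\eta^2)$. Using (2), $\eta\le\frac12$ and $k\ge2$, we get

$$
\sum_jG_j\ \ge\ \tfrac23\,\eta\,\bigl(k-1-(k-2)\eta\bigr)\ \ge\ \frac{k\eta}{3}\ \ge\ \frac{k\eta}{2k-1}.
$$

So the agent's expected utility is at least $\frac k2+\frac{k\eta}{2k-1}=\frac{k}{2k-1}\,\mathrm{OPT}$. ∎

### 2.2 Proof of Theorem 2(a)

Let $z=\frac45\alpha^*\approx0.2597$. By (1),

$$
\frac{2z}{8/5}=\frac{1-2z}{2-2z}=\alpha^*. \tag{3}
$$

**Mechanism.** Use the following veto mechanism.

- Facility 1 has default $z$ and proposal $\frac45-z$.
- Facility 2 has default $1-z$ and proposal $\frac15+z$.

Fix an agent of type $(x,t)$. She gets at least her utility at the default placement $(z,1-z)$. Since $\mathrm{OPT}\le2$ and $\alpha^*<\frac13$, utility $\frac23$ is always enough.

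*Case 1: $t$ has a zero entry, or $t=(1,1)$.* Her default utility is at least $1$.

*Case 2: $t=(-1,-1)$.* By symmetry assume $x\le\frac12$. Her default utility is $1-2\min(x,z)$, and $\mathrm{OPT}\le2-2x$. The quotient of these two expressions is smallest at $x=z$, where it equals $\alpha^*$ by (3).

*Case 3: $t=(-1,1)$ or $t=(1,-1)$.* Reflecting the segment and exchanging the facilities preserves the mechanism, so assume $t=(-1,1)$. Her default utility is $2z$ for $x\le z$, is $2x$ for $z\le x\le1-z$, and is $2-2z$ for $x\ge1-z$. We may therefore assume $x<\frac13$.

Both possible positions of facility 2 then exceed $x$, so her utility at the output $y$ is at least $1+y_1-y_2$. If at least one proposal is accepted, this is at least $\frac45$.

Suppose both proposals are vetoed. She gets at least $2z$, so by (3) it suffices to show $\mathrm{OPT}\le\frac85$. Assume instead that some placement $y^*$ gives every agent more than $\frac85$. Then every agent gets more than $\frac35$ from each facility. For our agent this implies $y_1^*>x+\frac35$.

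An agent who vetoes for facility 1 either dislikes it and is located above $\frac25$, or likes it and is located below $\frac25$. The first possibility would give $y_1^*<\frac25$, which is false. The second gives $y_1^*<\frac45$.

An agent who vetoes for facility 2 either likes it and is located above $\frac35$, or dislikes it and is located below $\frac35$. These possibilities give $y_2^*>\frac15$ and $y_2^*>\frac35$, respectively.

Our agent's utility at $y^*$ is therefore

$$
y_1^*-x+1-|y_2^*-x|\ \le\ 1+y_1^*-y_2^*\ <\ \tfrac85,
$$

a contradiction. ∎

## 3. The deterministic impossibility result

Write $L_j(x)$ for the type located at $x$ that likes facility $j$ and is indifferent to all other facilities. Write $D_j(x)$ for the corresponding type that dislikes $j$. We call these the *simple types* for facility $j$. For a simple type $\tau$, let $v_\tau(y)$ be its utility from facility $j$ at position $y$.

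In this section $k=2$, and all mechanisms are deterministic and strategyproof. We will find two coalitions that fix the outcome using simple types that still allow a large optimum. The remaining agents can then be given a type that does badly at that outcome.

We use the following standard fact, known as partial group strategyproofness [11].

**Fact.** Fix the reports outside a coalition $S$. The outcome when all members of $S$ report $\tau$ is at least as good for type $\tau$ as the outcome under any other joint report of $S$.

To see this, change the members' reports to $\tau$ one at a time. By strategyproofness, no change lowers the utility of type $\tau$.

### 3.1 A dichotomy for each facility

Fix a facility $j$ and write $L,D$ for $L_j,D_j$. A coalition $S$ *forces $d$ with $\tau$* if $M_j=d$ whenever all members of $S$ report $\tau$. The other agents may report arbitrary types, simple or not. We call $S$ *dictatorial* if, for all but countably many $x\in[0,1]$, it forces some point with $L(x)$.

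**Lemma 4.** Let $S,T$ partition the agents into two nonempty sets. At least one of the following holds.

(A) $S$ or $T$ is dictatorial.

(B) There are points $d\ne d'$ such that each of $S$ and $T$ forces $d$ with every simple type that strictly prefers $d$ to $d'$.

Related dictatorship theorems are known for domains containing both single-peaked and single-dipped preferences [2, 6]. Two-point ranges are known for obnoxious facilities [8]. We prove the version we need directly, using option sets as in Barberà and Peleg [5]. Step 3 below is analogous to the posted-price result of Hagerty and Rogerson [9].

*Proof.* Let $R$ be the set of values of $M_j$ over all profiles. For simple types $\sigma,\tau$, define:

- $A(\sigma)$, the set of values of $M_j$ when all of $S$ report $\sigma$ and $T$ reports arbitrarily;
- $B(\tau)$, the set of values of $M_j$ when all of $T$ report $\tau$ and $S$ reports arbitrarily;
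- $h(\sigma,\tau)$, the value of $M_j$ when all of $S$ report $\sigma$ and all of $T$ report $\tau$.

The Fact gives two properties.

- **(P1)** $h(\sigma,\tau)$ is a $\tau$-best point of $A(\sigma)$ and a $\sigma$-best point of $B(\tau)$.
- **(P2)** $h(\tau,\tau)$ is a $\tau$-best point of $R$, and it belongs to $A(\tau)\cap B(\tau)$.

In particular, each of $R$, $A(\sigma)$ and $B(\tau)$ contains a nearest point to every $x\in[0,1]$, so these sets are closed. Also $h(\sigma,L(0))=\min A(\sigma)$ and $h(\sigma,L(1))=\max A(\sigma)$, and similarly for $B$.

If $R$ is a singleton, (A) holds. Otherwise let $\ell=\min R$, $r=\max R$ and $c=(\ell+r)/2$.

**Step 1: the point $p=h(L(0),L(1))$ equals $\ell$ or $r$.**

We have $p=\max A(L(0))=\min B(L(1))$. Suppose $\ell<p<r$, and choose

$$
\frac{\ell+p}{2}<x'<c<x<\frac{p+r}{2}.
$$

The set $B(L(1))\subseteq[p,r]$ contains $r$ by (P2), so $h(D(x),L(1))=r$. Thus $r\in A(D(x))$. Since $r$ is the unique $D(x')$-best point of $R$, we get $h(D(x),D(x'))=r$.

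Likewise, $A(L(0))\subseteq[\ell,p]$ contains $\ell$, so $h(L(0),D(x'))=\ell$. Thus $\ell\in B(D(x'))$. Since $\ell$ is the unique $D(x)$-best point of $R$, we get $h(D(x),D(x'))=\ell$. This is a contradiction.

Hence $S$ forces $\ell$ with $L(0)$, or $T$ forces $r$ with $L(1)$. Exchanging the coalitions shows that $T$ forces $\ell$ with $L(0)$, or $S$ forces $r$ with $L(1)$. So either one coalition can force both extremes, or both coalitions can force the same extreme.

**Step 2: if one coalition can force both extremes, then (A) holds.**

Say this coalition is $S$. Then every $B(\tau)$ contains $\ell$ and $r$.

We claim that $B(L(0))=R$. Otherwise there are $a<w<b$ with $w\in R$, $a,b\in B(L(0))$, and $(a,b)\cap B(L(0))=\emptyset$. Choose $x$ with $\frac{a+b}2<x<\frac{w+b}2$. Then $h(L(x),L(0))=b$, so $\min A(L(x))=b$. But $x<b$, and $w$ is strictly closer to $x$ than $b$ is. So every point of $R$ nearest to $x$ is smaller than $b$. By (P2), one such point lies in $A(L(x))$, a contradiction.

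Symmetrically, $B(L(1))=R$. If $x$ has a unique nearest point $d$ in $R$, it follows that

$$
\min A(L(x))=h(L(x),L(0))=d=h(L(x),L(1))=\max A(L(x)).
$$

So $S$ forces $d$ with $L(x)$. Every other $x$ is the midpoint of a gap of $R$, and there are only countably many gaps. Thus $S$ is dictatorial.

**Step 3: if both coalitions can force the same extreme, then (B) holds.**

By reflection, assume this extreme is $\ell$. Then $\ell$ belongs to every $A(\sigma)$ and every $B(\tau)$. By (P1),

$$
\text{both }\sigma\text{ and }\tau\text{ weakly prefer }h(\sigma,\tau)\text{ to }\ell. \tag{4}
$$

Let $\ell<x<c<x'\le1$, and put $y=h(D(x),L(x'))$. By (P2), $r\in A(D(x))$. Since $L(x')$ strictly prefers $r$ to $\ell$, we have $y\ne\ell$. Applying (4) to $D(x)$ gives $y\ge2x-\ell$. Let $x$ increase to $c$. Then $y$ tends to $r$, and $B(L(x'))$ is closed, so $r\in B(L(x'))$. Therefore

$$
h(L(1),L(x'))=r\qquad\text{for every }x'>c.
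$$

If $A(L(1))$ contained a point $w\in(\ell,r)$, this would contradict (P1) for $c<x'<\frac{w+r}2$. Hence $A(L(1))\subseteq\{\ell,r\}$.

Now suppose $R$ contains a point $w\in(\ell,r)$, and choose $x$ with $\frac{\ell+w}2<x<c$. Type $L(x)$ strictly prefers $w$ to $\ell$, so by (P2) the set $B(L(x))$ contains a point larger than $\ell$. Thus $h(L(1),L(x))>\ell$. This point lies in $A(L(1))$, so it equals $r$. But $L(x)$ strictly prefers $\ell$ to $r$, which contradicts (4).

So $R=\{\ell,r\}$. If a simple type $\sigma$ strictly prefers $\ell$ to $r$, then (4) gives $\max A(\sigma)=h(\sigma,L(1))=\ell$. Thus $S$ forces $\ell$ with $\sigma$. The same argument applies to $T$. ∎

### 3.2 Fixing both facilities

Fix $0<\varepsilon<\frac1{10}$. Call a family $F$ of simple types for one facility *flexible* if both of the following hold for each endpoint $e\in\{0,1\}$.

- **(F1)** Some $\tau\in F$ has $v_\tau(e)\ge\frac12-\varepsilon$.
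- **(F2)** Some $\tau\in F$ has $v_\tau(y)\ge\frac35-\varepsilon$ at a point $y\in[0,1]$ with $|y-e|\le\frac15$.

Each alternative of Lemma 4 provides a flexible family all of whose members force the same point.

In case (A), the dictatorial coalition forces a point with some $L(x)$ satisfying $|x-\frac12|\le\varepsilon$. This type has utility at least $\frac12-\varepsilon$ at $0$ and $1$, and at least $\frac7{10}-\varepsilon$ at $\frac15$ and $\frac45$. So the singleton $\{L(x)\}$ is flexible.

In case (B), put $m=(d+d')/2$. Choose $x,x'\in[0,1]$ within $\varepsilon$ of $m$, with $x$ strictly closer to $d$ and $x'$ strictly closer to $d'$. Both $L(x)$ and $D(x')$ strictly prefer $d$ to $d'$, so each coalition forces $d$ with either type. Their utility functions are within $\varepsilon$ of $1-|y-m|$ and $|y-m|$. These two functions sum to $1$, which gives (F1). For (F2), if $|e-m|\ge\frac35$, use $D(x')$ and $y=e$. Otherwise some $y$ is within $\frac15$ of $e$ and within $\frac25$ of $m$, and we use $L(x)$. So $\{L(x),D(x')\}$ is flexible.

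**Lemma 5.** Let $n\ge5$. There are a partition $N=S_1\cup S_2\cup V$ into nonempty sets, a placement $(d_1,d_2)$, and flexible families $F_1,F_2$ for facilities 1 and 2, with the following property. If the members of $S_j$ report a common type from $F_j$ for $j=1,2$, then the outcome is $(d_1,d_2)$, whatever $V$ reports.

*Proof.* Let $P_1=\{1,2\}$ and $P_2=\{3,4\}$. For $j=1,2$, apply Lemma 4 to facility $j$ and the partition $(P_j,\,N\setminus P_j)$.

Suppose first that, for both $j$, the coalition $N\setminus P_j$ is not dictatorial for facility $j$. Then $P_j$ is dictatorial or (B) holds. In either case $P_j$ forces a point $d_j$ with every member of a flexible family $F_j$. Take $S_j=P_j$ and $V=\{5,\dots,n\}$.

Otherwise, by symmetry, assume $S_1=N\setminus P_1$ is dictatorial for facility 1. It forces a point $d_1$ with a single type that forms a flexible family $F_1$. Fix the reports of $S_1$ to be that type. What remains is a strategyproof mechanism for agents 1 and 2. Apply Lemma 4 to this mechanism, facility 2, and the partition $(\{1\},\{2\})$. One of the two agents forces a point $d_2$ with every member of a flexible family $F_2$. Let $S_2$ consist of that agent and $V$ of the other. ∎

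### 3.3 Proof of Theorem 2(b)

Let $M$ be $\alpha$-approximate, and apply Lemma 5. Rename the facilities if necessary so that $g=d_2-d_1\ge0$. We consider two profiles, both with outcome $(d_1,d_2)$.

*First profile.* The agents in $V$ have type $(0,(-1,1))$, so they get $1-g$. Choose the type of $S_1$ by (F2) with $e=1$, and the type of $S_2$ by (F2) with $e=0$. The corresponding points satisfy $y_1\ge\frac45$ and $y_2\le\frac15$. The placement $(y_1,y_2)$ gives at least $\frac85$ to the agents in $V$, and at least $\frac85-\varepsilon$ to everyone else. Therefore

$$
1-g\ge\alpha\left(\tfrac85-\varepsilon\right). \tag{5}
$$

In particular, $\alpha<1$.

*Second profile.* Since $(1-d_1)+d_2=1+g$, there are $x\in\{d_1,d_2\}$ and $e\in\{0,1\}$ with $|x-e|\ge(1+g)/2$. The agents in $V$ have type $(x,(-1,-1))$, so they get $g$. Choose the types of $S_1$ and $S_2$ by (F1) for this $e$. The placement $(e,e)$ gives at least $1+g$ to the agents in $V$, and at least $\frac32-\varepsilon$ to everyone else. So $g\ge\alpha\min\{1+g,\ \frac32-\varepsilon\}$, which implies

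$$
g\ge\min\left\{\frac{\alpha}{1-\alpha},\ \alpha\left(\tfrac32-\varepsilon\right)\right\}. \tag{6}
$$

Adding (5) and (6) eliminates $g$. Letting $\varepsilon\to0$ then gives

$$
\frac{8\alpha}{5}+\min\left\{\frac{\alpha}{1-\alpha},\ \frac{3\alpha}{2}\right\}\le1.
$$

The left side is strictly increasing on $[0,1)$. It equals $1$ at $\alpha^*$, by (1) and because $\alpha^*<\frac13$. Hence $\alpha\le\alpha^*$. ∎

## 4. Randomized mechanisms and public locations

### 4.1 An agent with little influence

Let $M$ be strategyproof and possibly randomized. A *probe* is a pair $\pi=(j,x)$ consisting of a facility and a point. Put

$$
f_\pi(s)=\mathbb E\,|M_j(s)-x|\in[0,1].
$$

Suppose $L_j(x)$ and $D_j(x)$ are both possible types of agent $i$. With public locations, this means $x_i=x$. Strategyproofness for these two types gives, for every report $\sigma$ available to her,

$$
f_\pi(L_j(x),s_{-i})\ \le\ f_\pi(\sigma,s_{-i})\ \le\ f_\pi(D_j(x),s_{-i}).
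$$

So *any* change in her report changes $f_\pi$ by at most

$$
\Delta_{i,\pi}(s):=f_\pi(D_j(x),s_{-i})-f_\pi(L_j(x),s_{-i})\ \ge0.
$$

The next lemma is a version of the principle that average influence is small in a large independent population; see Al-Najjar and Smorodinsky [3].

**Lemma 6.** Let $P$ be a set of $p$ probes. Let $C$ be a set of $m$ agents, each of whom can have any of the $2p$ types $L_j(x),D_j(x)$ with $(j,x)\in P$. Fix the reports outside $C$. Draw the reports in $C$ independently and uniformly from these $2p$ types, and independently draw $i$ uniformly from $C$. Then

$$
\mathbb E\sum_{\pi\in P}\Delta_{i,\pi}(s)\le\frac{p^{3/2}}{\sqrt m}.
$$

*Proof.* Fix $\pi=(j,x)$. For $a\in C$, let $\xi_a$ be $1$ if $s_a=D_j(x)$, be $-1$ if $s_a=L_j(x)$, and be $0$ otherwise. These variables are independent, with mean $0$ and variance $1/p$. Conditioning on $s_{-a}$ gives

$$
\mathbb E\bigl[\xi_a\,(f_\pi-\tfrac12)\bigr]=\frac{\mathbb E\,\Delta_{a,\pi}}{2p}.
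$$

By Cauchy–Schwarz and $|f_\pi-\frac12|\le\frac12$,

$$
\sum_{a\in C}\mathbb E\,\Delta_{a,\pi}
=2p\;\mathbb E\Bigl[(f_\pi-\tfrac12)\sum_{a\in C}\xi_a\Bigr]
\le p\sqrt{m/p}=\sqrt{mp}.
$$

Sum over the probes and divide by $m$. ∎

### 4.2 Proof of Theorem 1(b)

Recall that $\varepsilon=n^{-1/4}\le\frac14$. Apply Lemma 6 to all agents and the four probes $(j,\frac12\pm\varepsilon)$, $j=1,2$. We obtain a profile $s$ of simple types located at $\frac12\pm\varepsilon$, and an agent $i$, such that

$$
\sum_\pi\Delta_{i,\pi}(s)\le\frac8{\sqrt n}=8\varepsilon^2. \tag{7}
$$

Form $s'$ by changing agent $i$'s type to $(\frac14,(-1,-1))$. Form $s''$ by changing it to $(\frac34,(-1,-1))$. The placements $(1,1)$ and $(0,0)$, respectively, show that both profiles have optimum at least $\frac32-\varepsilon$.

Define

$$
\rho(y)=\frac{|y-(\frac12-\varepsilon)|-|y-(\frac12+\varepsilon)|}{2\varepsilon}.
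$$

This function equals $-1$ up to $\frac12-\varepsilon$, equals $1$ from $\frac12+\varepsilon$ on, and is linear in between. For all $y\in[0,1]$,

$$
|y-\tfrac14|\le\tfrac12+\tfrac14\rho(y),\qquad |y-\tfrac34|\le\tfrac12-\tfrac14\rho(y). \tag{8}
$$

To check the first inequality, consider the intervals $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$. On them the left side is at most $\frac14$, $\frac12$ and $\frac34$, while $\rho$ is at least $-1$, $0$ and $1$, respectively. The second inequality follows by reflection.

Let $Y'=M(s')$ and $Y''=M(s'')$. The two profiles differ only in agent $i$'s report, so (7) gives

$$
\sum_{j=1}^2\bigl(\mathbb E\rho(Y'_j)-\mathbb E\rho(Y''_j)\bigr)\le\frac{8\varepsilon^2}{2\varepsilon}=4\varepsilon.
$$

By (8), agent $i$'s expected utilities in the two profiles sum to at most $2+\varepsilon$. Each must be at least $\alpha(\frac32-\varepsilon)$. Hence $\alpha\le\frac{2+\varepsilon}{3-2\varepsilon}$. ∎

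### 4.3 Proof of Theorem 3

**(a)** Locate all agents at $0$ and use the $k$ probes $(j,0)$. Lemma 6 gives a profile $s$ of simple types and an agent $i$ with $\sum_\pi\Delta_{i,\pi}(s)\le k^{3/2}/\sqrt n$.

Let $Y'$ be the outcome when agent $i$ is changed to like every facility, and $Y''$ the outcome when she is changed to dislike every facility. Her expected utilities in these two profiles sum to

$$
k+\sum_j\bigl(\mathbb EY''_j-\mathbb EY'_j\bigr)\le k+\frac{k^{3/2}}{\sqrt n}.
$$

Place all facilities at $\frac1{k+1}$ in the first profile, and at $\frac k{k+1}$ in the second. In each case agent $i$ gets $\frac{k^2}{k+1}$, and every other agent gets at least $k-1+\frac1{k+1}=\frac{k^2}{k+1}$. Therefore

$$
2\alpha\,\frac{k^2}{k+1}\le k+\frac{k^{3/2}}{\sqrt n},
$$

which is the stated bound.

**(b)** Locate $n/2$ agents at $0$, with probes $(1,0)$ and $(2,0)$. Locate the other $n/2$ at $\frac12$, with probes $(1,\frac12)$ and $(2,\frac12)$. Draw all types independently as in Lemma 6, and apply the lemma to each group conditional on the other group's types.

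By linearity of expectation, there are a profile $s$ of simple types, an agent $i$ at $0$, and an agent $i'$ at $\frac12$, such that

$$
\Delta_i+\Delta_{i'}\le\frac{2\cdot2^{3/2}}{\sqrt{n/2}}=\frac8{\sqrt n}.
$$

Here $\Delta_a$ denotes the sum of $\Delta_{a,\pi}(s)$ over the two probes of agent $a$'s group. Let $y=M(s)$ and $\delta=|y_1-\frac12|+|y_2-\frac12|$.

First change only agent $i$, so that she dislikes facility $j$ if $y_j\le\frac12$ and likes it otherwise. Her new type has utility $1-\delta$ at $y$, and hence at most $1-\delta+\Delta_i$ at the new outcome. Placing the facilities she dislikes at $\frac34$ and those she likes at $\frac14$ gives everyone at least $\frac54$. So

$$
\tfrac54\alpha\le1-\delta+\Delta_i.
$$

Next, starting again from $s$, change only agent $i'$, so that she dislikes both facilities. She gets at most $\delta+\Delta_{i'}$, while the placement $(0,0)$ gives everyone at least $1$. So

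$$
\alpha\le\delta+\Delta_{i'}.
$$

Adding the two inequalities gives $\frac94\alpha\le1+8/\sqrt n$. ∎

## 5. The earlier claim about $\mathtt{Fixed}^+$

Theorem 2(b) contradicts the guarantee claimed for $\mathtt{Fixed}^+$ in [1]. Here we check directly that the claim fails.

Let $w=7/22$. Say that an agent wants a facility *low* if she likes it and $x_i\le\frac12$, or dislikes it and $x_i>\frac12$. She wants it *high* in the other two non-indifferent cases. If no two agents disagree about either facility, $\mathtt{Fixed}^+$ places each facility at $w$ (low) or $1-w$ (high) as requested. Otherwise it outputs $(w,1-w)$.

*The mechanism is not strategyproof.* Take two agents of types $(0,(-1,1))$ and $(1,(0,1))$. They disagree about facility 2, so the output is $(w,1-w)$ and the first agent gets $2w=7/11$. If she reports preferences $(-1,0)$, the output becomes $(1-w,1-w)$ and her true utility rises to $1$.

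*Its ratio is at most $4/15$, even with truthful reports.* Take types $(w,(-1,-1))$ and $(\frac12,(1,0))$. They disagree about facility 1, so the first agent gets $1-2w=4/11$. The placement $(1,1)$ gives the two agents $15/11$ and $3/2$.

## 6. What remains open

The two-facility problem with private locations and preferences is settled under the criterion of [1]. The exact ratios remain open for public locations and for $k\ge3$. Theorems 1(b) and 3 need many agents and Theorem 2(b) needs five, so we do not improve the $0.851$ bound for exactly two agents. Finally, our impossibility results also hold for the stricter ex-post objective $\mathbb E[\min_i u_i]$, but the guarantee in Theorem 1(a) is only ex-ante.
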